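\documentclass[11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,paralist,hyperref}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newenvironment{parts}{\begin{compactenum}[\itshape i.)]}{\end{compactenum}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Pol}{\mathcal{O}}
\newcommand{\p}{\mathrm{p}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\HP}{\mathit{HP}}
\newcommand{\ctensor}{\mathbin{\hat{\otimes}_\pi}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\SP}[1]{\langle #1\rangle}

\title{A Nuclear Algebra of Smooth Functions\\ on $q$-Deformed Compact Lie Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

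\begin{document}
\maketitle

\begin{abstract}
Rieffel asked whether the $C^*$-algebra of the quantum group $SU_q(n)$ has a dense $^*$-subalgebra that is closed under holomorphic functional calculus, is mapped by the comultiplication into its smooth tensor square, and has the de Rham cohomology of $SU(n)$ as its periodic cyclic homology. We answer this affirmatively for all $0<q\le 1$, and for every simply connected compact semisimple Lie group $G$. The algebra is defined by weighting the degrees in the algebra of matrix coefficients, as in Waldmann's construction of the nuclear Weyl algebra. It is a nuclear Fr\'echet algebra and equals $C^\infty(G)$ for $q=1$. For $q<1$ we show that it has a composition series indexed by the Weyl group, whose factors are smooth compact operators over the maximal torus. As an example, we obtain the same results for quantum flag manifolds and the other quantum homogeneous spaces with Poisson stabilizer.
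\end{abstract}

\tableofcontents

\section{Introduction}

A compact Lie group $G$ carries three basic algebras: the matrix coefficients, the smooth functions and the continuous functions. The first and the last have well-understood $q$-deformations $\Pol(G_q)$ and $C(G_q)$, which for $G=SU(n)$ go back to Woronowicz \cite{wor87,wor88}. It is much less clear what should replace the one in the middle. In \cite[Question~19]{rieffel}, Rieffel asked for $G=SU(2)$ and $G=SU(n)$ whether there is a dense $^*$-subalgebra of $C(G_q)$ with the following properties:
\begin{compactenum}[(R1)]
\item it is closed under the holomorphic functional calculus;
\item its periodic cyclic homology is the de Rham cohomology of $G$;
\item the comultiplication maps it into a smooth tensor product with itself.
\end{compactenum}
He proposed this as the test of whether $G_q$ deserves to be called a quantum \emph{Lie} group.

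The classical recipe is to require rapid decay of the $L^2$-norms of the Peter--Weyl components. It fails for $q<1$: Vergnioux \cite{vergnioux} showed that the rapid decay property, which is needed to obtain bounded operators this way, forces the Haar state to be a trace. Bhowmick, Voigt and Zacharias \cite{bvz} restore it by twisting the norms with exponentially large modular factors, with applications to quantum metrics in view. Closest to our problem are the smooth algebras of Connes \cite{connes04} for $SU_q(2)$ and of Pal and Sundar \cite{palsundar} for odd quantum spheres. These are defined through explicit representations for the purposes of index theory. On the homological side, the cyclic homology of the algebraic versions was studied in \cite{mnw,fengtsygan}. The $K$-theory of $C(G_q)$ is that of $G$, by Nagy \cite{nagy} for $SU(n)$ and by Neshveyev and Tuset \cite{nt} in general. We know of no earlier answer to Rieffel's question for $n\ge3$, and of no verification of (R3) for the smooth algebra of \cite{connes04}.

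The idea of weighting degrees appears in Waldmann's nuclear Weyl algebra \cite{waldmann}. There the component of tensor degree $n$ is measured by a projective tensor seminorm and weighted with $n!^R$. Continuity of the product, functoriality and nuclearity then all follow from estimates in each degree. We likewise weight the degrees in $\Pol(G_q)$, which is a quotient of a tensor algebra. There are two differences: we measure each degree with the $C^*$-norm, and we use polynomial weights. The first main result, Theorem~\ref{thm:smooth}, is that the resulting algebra $C^\infty(G_q)$ is a nuclear Fr\'echet $^*$-algebra satisfying (R1) and (R3), and that it is $C^\infty(G)$ for $q=1$. For (R1) we rely on a known principle for approximation algebras \cite{almira,klotz}. Waldmann's factorial weights give an algebra with an antipode, and we show that for $q<1$ an antipode is incompatible with (R1).

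Most of the work concerns (R2). The second main result, Theorem~\ref{thm:series}, shows that the composition series of $C(G_q)$ coming from Soibelman's representations \cite{soibelman,nt} has an exact counterpart in $C^\infty(G_q)$. The difficulty is to lift the matrix units of each representation to elements whose seminorms grow only polynomially. We do this by viewing a column of one corepresentation as a quantum channel which drives every state to the vacuum at a linear speed. Running the channel backwards produces the lifts. The idea of preparing states by reversing such a relaxation is familiar from quantum optics \cite{wellens}. Property (R2) follows in Theorem~\ref{thm:HP}. Together, Theorems~\ref{thm:smooth} and~\ref{thm:HP} answer Rieffel's question for all $n\ge2$ and $0<q\le1$.

Some questions remain:
\begin{itemize}
\item The quantum group $SU_q(2)$ also exists for $-1\le q<0$. There (R1) and (R3) hold by Remark~\ref{rem:general}, but we do not treat (R2).
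\item We compute the periodic cyclic homology through $K$-theory. The Hochschild homology of $C^\infty(G_q)$, which should replace the differential forms, is not determined here.
\item Our estimates are not uniform as $q\to1$. It would be interesting to know in which sense the algebras $C^\infty(G_q)$ form a smooth family.
\end{itemize}

Section~\ref{sec:prelim} fixes the notation and collects what we need about $G_q$ and its representations. Section~\ref{sec:smooth} introduces the weighted seminorms and proves (R1) and (R3). In Section~\ref{sec:series} we construct the composition series and deduce (R2). Section~\ref{sec:example} extends the results to quantum homogeneous spaces.

\section{Algebraic Preliminaries}
\label{sec:prelim}

Let $G$ be a simply connected compact semisimple Lie group with maximal torus $T$, weight lattice $P$ and Weyl group $W$. We write $\alpha_i$ for the simple roots, $s_i$ for the simple reflections, $\varpi_i$ for the fundamental weights, and $\rho=\sum_i\varpi_i$. The length on $W$ is $\ell$ and the Bruhat order is $\le$. For $\nu=\sum_i\nu_i\varpi_i\in P$ we put $|\nu|=\sum_i|\nu_i|$ and denote the corresponding character of $T$ by $t^\nu$. For weights, $\mu\ge\nu$ means that $\mu-\nu$ is a sum of simple roots. Throughout, $0<q\le1$ and $q_i=q^{(\alpha_i,\alpha_i)/2}$, where short roots have squared length $2$. Inner products are linear in the second argument. General references are \cite{korsoi,ntbook}.

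\subsection{The Filtration of $\Pol(G_q)$}

For dominant $\lambda$ let $V_\lambda$ be the irreducible unitary module of highest weight $\lambda$ over the quantized enveloping algebra with generators $E_i,F_i,K_i^{\pm1}$. Its weight spaces are mutually orthogonal and have the classical dimensions. Let $v_{w\lambda}$ be a unit vector in the one-dimensional space of weight $w\lambda$. The matrix coefficients $u^\lambda_{\xi,\eta}=\SP{\xi,\,\cdot\,\eta}$ span the Hopf $^*$-algebra $\Pol(G_q)$. They satisfy
\begin{equation}\label{eq:corep}
\Delta(u^\lambda_{\xi,\eta})=\sum_\zeta u^\lambda_{\xi,\zeta}\otimes u^\lambda_{\zeta,\eta}
\quad\text{and}\quad
\sum_\zeta (u^\lambda_{\zeta,\eta})^*u^\lambda_{\zeta,\eta}=\norm{\eta}^2\,1,
\end{equation}
where $\zeta$ runs through an orthonormal basis. The enveloping $C^*$-algebra of $\Pol(G_q)$ is $C(G_q)$.

Put $V=\C\oplus\bigoplus_iV_{\varpi_i}$ and let $\mathcal G$ be the finite set of its matrix coefficients in an orthonormal basis. It consists of contractions and contains $1$. Let $C(G_q)_n$ be the span of the products of $n$ elements of $\mathcal G$, with $C(G_q)_0=\C1$. The second part of the next lemma compares the $C^*$-norm on this space with the projective tensor norm.

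\begin{lemma}\label{lem:filtration}
Write $A_n=C(G_q)_n$.
\begin{parts}
\item The spaces $A_n$ are self-adjoint and increasing, with $A_nA_m\subseteq A_{n+m}$ and $\Delta(A_n)\subseteq A_n\otimes A_n$. They contain the coefficients of $V_\lambda$ for $|\lambda|\le n$, and $\dim A_n$ grows polynomially.
\item There is a constant $C_0$ such that every $a\in A_n$, $n\ge1$, can be written as
\begin{equation}\label{eq:words}
a=\sum_{g\in\mathcal G^n}c_g\,g_1\cdots g_n
\quad\text{with}\quad
\sum_g|c_g|\le C_0^n\norm{a}.
\end{equation}
\end{parts}
\end{lemma}
\begin{proof}
The module $V$ is self-dual and $A_n$ is the space of coefficients of $V^{\otimes n}$. The module $V_\lambda$ occurs in $V^{\otimes n}$ if $|\lambda|\le n$, and it can occur only if $|\lambda|=O(n)$. With Weyl's dimension formula this gives the first part.

For the second, let $h$ be the Haar state. The coefficients $u$ of the $V_\lambda$ in orthonormal weight bases are orthogonal for $h(a^*b)$. Moreover, $h(u^*u)$ is a quotient of $q^{2(\rho,\mu)}$, for some weight $\mu$ of $V_\lambda$ or of its dual, by the quantum dimension of $V_\lambda$. Hence $h(u^*u)\ge C^{-n}$ for $u\in A_n$, with $C$ independent of $n$. So $a$ is a combination of polynomially many such $u$, with coefficients $h(u^*a)/h(u^*u)$ of modulus at most $C^n\norm a$. Each $u$ is a coefficient of $V^{\otimes n}$ for two unit vectors. It is therefore a combination of $(\dim V)^{2n}$ words with coefficients of modulus at most $1$.
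\end{proof}

\subsection{Soibelman's Representations}

Now let $q<1$. Let $U_i$ be the $^*$-subalgebra generated by $E_i,F_i,K_i^{\pm1}$. Restriction to $U_i$ maps $\Pol(G_q)$ onto $\Pol(SU_{q_i}(2))$. We choose the positive roots so that, with the highest weight vector listed first, the fundamental corepresentation of $SU_{q_i}(2)$ is
\[
\begin{pmatrix}\mathsf a&-q_i\mathsf c^*\\ \mathsf c&\mathsf a^*\end{pmatrix}.
\]
The formulas
\begin{equation}\label{eq:su2}
\mathsf a\,e_k=\sqrt{1-q_i^{2k}}\;e_{k-1}
\quad\text{and}\quad
\mathsf c\,e_k=q_i^k\,e_k
\end{equation}
then define a representation $\pi_i$ of $C(G_q)$ on $\ell^2(\N_0)$. Let $\tau\colon C(G_q)\to C(T)$ be the restriction to the torus. For each $w\in W$ we fix a reduced word $w=s_{i_1}\cdots s_{i_l}$ and use the iterated comultiplication to define
\[
\pi_w=\pi_{i_1}\otimes\cdots\otimes\pi_{i_l}
\quad\text{and}\quad
\Pi_w=(\pi_w\otimes\tau)\circ\Delta.
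\]
Here $\pi_w$ acts on $H_w=\ell^2(\N_0^l)$, with basis $e_k$ and vacuum $\Omega=e_0$. For $l=0$ it is the counit. By \eqref{eq:corep},
\begin{equation}\label{eq:torus}
\Pi_w(u^\lambda_{\xi,v_\lambda})=\pi_w(u^\lambda_{\xi,v_\lambda})\otimes t^\lambda.
\end{equation}
The roots $\beta_j=s_{i_1}\cdots s_{i_{j-1}}\alpha_{i_j}$ are positive, and we grade $H_w$ by $\deg e_k=\sum_jk_j\beta_j$. The following facts are essentially due to Soibelman \cite{soibelman}, see also \cite{nt}. We include the proof since the signs matter later.

\begin{lemma}\label{lem:soibelman}
Let $\lambda$ be dominant and let $\xi\in V_\lambda$ have weight $\mu$.
\begin{parts}
\item The operator $\pi_w(u^\lambda_{\xi,v_\lambda})$ is homogeneous of degree $w\lambda-\mu$.
\item It vanishes unless $\mu$ lies in the convex hull of $\{x\lambda\mid x\le w\}$. In particular, it vanishes unless $\mu\ge w\lambda$.
\item Up to a constant of modulus one,
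\[
\pi_w(u^\lambda_{v_{w\lambda},v_\lambda})\,e_k=\prod_{j=1}^l q_{i_j}^{m_jk_j}\,e_k
\quad\text{with}\quad
m_j=\SP{\lambda,s_{i_l}\cdots s_{i_{j+1}}\alpha_{i_j}^\vee}\ge0.
\]
\end{parts}
\end{lemma}
\begin{proof}
Let $\zeta,\zeta'$ have weights $\nu,\nu'$. Then $\pi_i(u^\lambda_{\zeta,\zeta'})$ vanishes unless $\nu-\nu'\in\Z\alpha_i$. In that case it maps $e_k$ to a multiple of $e_{k-d}$, where $d=\frac12\SP{\nu+\nu',\alpha_i^\vee}$. Indeed, this holds for the four generators by \eqref{eq:su2}, and it passes to products. Note that $d\alpha_i=\nu-s_i\nu'$. Expanding with \eqref{eq:corep} gives a sum over chains of weights $\mu=\mu_0,\mu_1,\dots,\mu_l=\lambda$. With $w_j=s_{i_1}\cdots s_{i_j}$, the $j$-th factor changes the degree by $w_j\mu_j-w_{j-1}\mu_{j-1}$. These changes add up to $w\lambda-\mu$.

For the second part put $M_{l+1}=\C v_\lambda$ and $M_j=U_{i_j}M_{j+1}$. By \eqref{eq:corep} and induction, the operator vanishes if $\xi\perp M_1$. The relations between the $E$'s and $F$'s show inductively that $M_j=\sum_rF_{i_j}^rM_{j+1}$ and that $M_j$ is stable under all $E_i$ and $K_i$. Hence the highest weight $\nu$ of $M_j$ on a line parallel to $\alpha_{i_j}$ is a weight of $M_{j+1}$. The weights of the $U_{i_j}$-module $M_j$ are $s_{i_j}$-invariant, so those on this line lie between $s_{i_j}\nu$ and $\nu$. By induction, the weights of $M_1$ lie in the convex hull of the $x\lambda$ with $x$ the product of a subword. Finally, $x\le w$ implies $x\lambda\ge w\lambda$.

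For the third part write $w=s_{i_1}w'$ and expand with \eqref{eq:corep}. Only vectors $\zeta$ in $U_{i_1}v_{w\lambda}$ contribute. This is an irreducible module with weights $w\lambda,\,w\lambda+\alpha_{i_1},\dots,\,w\lambda+m_1\alpha_{i_1}=w'\lambda$. By the second part for $w'$, only $\zeta=v_{w'\lambda}$ survives. The corresponding coefficient of $SU_{q_{i_1}}(2)$ is $\mathsf c^{m_1}$ up to a phase, and the claim follows by induction on $l$.
\end{proof}

Let $J_{-1}=C(G_q)$ and let $J_m$ be the common kernel of all $\Pi_w$ with $\ell(w)\le m$. We quote the following result, which builds on Soibelman's classification of the irreducible representations.

\begin{theorem}[Neshveyev--Tuset \cite{nt}]\label{thm:NT}
Let $0<q<1$ and let $w_0$ be the longest element of $W$.
\begin{parts}
\item One has $J_{\ell(w_0)}=0$, and the maps $\Pi_w$ induce isomorphisms
\[
J_{m-1}/J_m\cong\bigoplus_{\ell(w)=m}C(T,\mathcal K(H_w)).
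\]
\item The algebras $C(G_q)$ and $C(G)$ are $KK$-equivalent.
\end{parts}
\end{theorem}

\section{The Smooth Algebra}
\label{sec:smooth}

We will need the weighted seminorms for $C(G_q)$, for its tensor square and for a Toeplitz algebra. So we set them up in general. A sequence is called \emph{rapid} if it is $O(n^{-r})$ for every $r$.

\subsection{The Weighted Seminorms}

By a \emph{filtered $C^*$-algebra} we mean a unital $C^*$-algebra $A$ with self-adjoint subspaces $1\in A_0\subseteq A_1\subseteq\cdots$ whose union is dense, such that $A_nA_m\subseteq A_{n+m}$ and $\dim A_n=O((1+n)^D)$ for some $D$. We write $d_n(a)$ for the distance from $a$ to $A_n$.

\begin{definition}\label{def:smooth}
For $r\ge0$ and $a\in A$ put
\begin{equation}
\p_r(a)=\inf\Big\{\sum_{n=0}^\infty(1+n)^r\norm{a_n}\;\Big|\;a=\sum_{n=0}^\infty a_n,\ a_n\in A_n\Big\}\in[0,\infty].
\end{equation}
The algebra $A^\infty$ consists of those $a$ for which all $\p_r(a)$ are finite.
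\end{definition}

\begin{lemma}\label{lem:basic}
Let $A$ and $B$ be filtered $C^*$-algebras.
\begin{parts}
\item The $\p_r$ are submultiplicative and $^*$-invariant, and they make $A^\infty$ a Fr\'echet $^*$-algebra. One has $\norm a\le\p_r(a)$ and $d_n(a)\le(1+n)^{-r}\p_r(a)$.
\item An element $a$ lies in $A^\infty$ iff $d_n(a)$ is rapid, iff $a=\sum_na_n$ with $a_n\in A_n$ and $\norm{a_n}$ rapid. It suffices that $d_{Kn^2}(a)$ is rapid for some $K\in\N$.
\item A bounded linear map $\phi\colon A\to B$ with $\phi(A_n)\subseteq B_n$ satisfies $\p_r(\phi(a))\le\norm\phi\,\p_r(a)$.
\end{parts}
\end{lemma}
\begin{proof}
Submultiplicativity follows from $1+n+m\le(1+n)(1+m)$. The space $\{\p_r<\infty\}$ is a quotient of a weighted $\ell^1$-sum of the $A_n$ by a closed subspace. It is thus a Banach algebra, and $A^\infty$ is complete. The estimate for $d_n$ comes from $d_n(a)\le\sum_{m>n}\norm{a_m}$. Conversely, choose $b_n\in A_n$ with $\norm{a-b_n}=d_n(a)$, and put $a_0=b_0$ and $a_n=b_n-b_{n-1}$. Then $a=\sum_na_n$ and $\norm{a_n}\le2d_{n-1}(a)$. The last claim in \textit{ii.)} holds because $d_n(a)$ is non-increasing. The third part is immediate.
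\end{proof}

The next statement is an instance of the inverse-closedness of approximation algebras \cite{almira,klotz}.

\begin{proposition}\label{prop:calculus}
The subalgebra $A^\infty\subseteq A$ and all matrix algebras over it are closed under the holomorphic functional calculus. Moreover, $f(b)\in A^\infty$ whenever $b\in\bigcup_nA_n$ satisfies $0\le b\le1$ and $f\in C^\infty([0,1])$.
\end{proposition}
\begin{proof}
Let $b\in A^\infty$ with $\norm b<\theta<1$, and let $b_n\in A_n$ be best approximations. For large $n$ we have $\norm{b_n}\le\theta$, and hence
\[
\Big\lVert(1-b)^{-1}-\sum_{j=0}^nb_n^j\Big\rVert\le\frac{d_n(b)}{(1-\theta)^2}+\frac{\theta^{n+1}}{1-\theta}.
\]
The sum lies in $A_{n^2}$, so $(1-b)^{-1}\in A^\infty$ by Lemma~\ref{lem:basic}. If $a\in A^\infty$ is invertible in $A$, we apply this to $b=1-a^*a/\norm a^2$ and get $a^{-1}=(a^*a)^{-1}a^*\in A^\infty$. The resolvent of any element is therefore continuous in each of the Banach algebras $\{\p_r<\infty\}$, and the Cauchy integral converges in $A^\infty$. Matrices are covered by filtering $M_k(A)$ with $M_k(A_n)$. The last statement holds because a smooth function on $[0,1]$ is approximated by polynomials of degree $n$ with rapid error.
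\end{proof}

\subsection{Nuclearity and Tensor Products}

As in \cite{waldmann}, nuclearity comes from raising the weight until it dominates the nuclear norms of the individual degrees. Here these grow only polynomially. We filter the minimal tensor product $A\otimes B$ by $A_n\otimes B_n$.

\begin{proposition}\label{prop:nuclear}
Let $A$ and $B$ be filtered $C^*$-algebras. Then $A^\infty$ is nuclear, and the canonical map
\begin{equation}\label{eq:tensor}
A^\infty\ctensor B^\infty\longrightarrow(A\otimes B)^\infty
\end{equation}
is an isomorphism of Fr\'echet algebras.
\end{proposition}
\begin{proof}
By Auerbach's lemma and the Hahn--Banach theorem, $A_n$ has a basis of unit vectors $b_{n,i}$ with biorthogonal functionals $\epsilon_{n,i}\in A'$ of norm one. The projection $P_n=\sum_i\epsilon_{n,i}(\cdot)\,b_{n,i}$ satisfies $\norm{a-P_na}\le(1+\dim A_n)\,d_n(a)$. Put $P_{-1}=0$ and $\varphi_{n,i}=\epsilon_{n,i}\circ(P_n-P_{n-1})\in A'$. Lemma~\ref{lem:basic} gives, for $a\in A^\infty$ and all $r,s$,
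\begin{equation}\label{eq:nuclear}
a=\sum_{n,i}\varphi_{n,i}(a)\,b_{n,i},\qquad
|\varphi_{n,i}(a)|\le C_s(1+n)^{D-s}\p_s(a),\qquad
\p_r(b_{n,i})\le(1+n)^r.
\end{equation}
For $s=r+2D+2$ this is a nuclear representation of the identity from $\p_s$ to $\p_r$. Hence $A^\infty$ is nuclear.

The map \eqref{eq:tensor} is continuous since $\p_r(a\otimes b)\le\p_r(a)\p_r(b)$. Every $c\in A_n\otimes B_n$ can be written as $c=\sum_ib_{n,i}\otimes(\epsilon_{n,i}\otimes\id)(c)$, and slice maps of norm-one functionals are contractive. Thus
\[
(\p_r\otimes_\pi\p_r)(c)\le\dim A_n\,(1+n)^{2r}\norm c .
\]
A series with rapid terms in $(A\otimes B)^\infty$ therefore converges in $A^\infty\ctensor B^\infty$, which proves surjectivity. By \eqref{eq:nuclear}, every $x\in A^\infty\ctensor B^\infty$ equals $\sum_{n,i}b_{n,i}\otimes(\varphi_{n,i}\otimes\id)(x)$. These slices depend only on the image of $x$ in $A\otimes B$, which proves injectivity. The open mapping theorem completes the proof.
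\end{proof}

\subsection{The Algebra $C^\infty(G_q)$}

By Lemma~\ref{lem:filtration}, $C(G_q)$ is a filtered $C^*$-algebra. We define $C^\infty(G_q)=C(G_q)^\infty$ and obtain our first main result.

\begin{theorem}\label{thm:smooth}
Let $0<q\le1$.
\begin{parts}
\item $C^\infty(G_q)$ is a nuclear Fr\'echet $^*$-algebra containing $\Pol(G_q)$ densely. It is dense in $C(G_q)$ and closed under the holomorphic functional calculus.
\item The comultiplication restricts to a continuous $^*$-homomorphism
\[
\Delta\colon C^\infty(G_q)\longrightarrow C^\infty(G_q)\ctensor C^\infty(G_q).
\]
\item For $q=1$ the algebra is $C^\infty(G)$ with its usual topology.
\end{parts}
\end{theorem}
\begin{proof}
The first part follows from Lemma~\ref{lem:basic} and Propositions~\ref{prop:calculus} and~\ref{prop:nuclear}. Since $\Delta$ is contractive and respects the filtrations, the second follows from Lemma~\ref{lem:basic}, \textit{iii.)}, and \eqref{eq:tensor}.

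Let $q=1$. A continuous function $a$ is smooth iff the supremum norms of its isotypic components $a_\lambda$ are rapid in $|\lambda|$, see \cite{sugiura}. In that case $a\in C(G)^\infty$. Conversely, the projection $a\mapsto a_\lambda$ has norm at most $(\dim V_\lambda)^2$, and it annihilates $C(G)_n$ for $n<c|\lambda|$ with some $c>0$. So $\norm{a_\lambda}$ is rapid if $d_n(a)$ is. The topologies agree by the closed graph theorem.
\end{proof}

\begin{remark}\label{rem:general}
The proof of the first two parts uses only the filtration. It applies to every compact matrix quantum group for which the span of the words of length at most $n$, in the generators and their adjoints, has polynomially growing dimension. This includes $SU_q(2)$ for $-1\le q<0$.
\end{remark}

The antipode $S$ does not appear in Rieffel's conditions, and it cannot be added to them.

\begin{proposition}\label{prop:antipode}
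Let $q<1$ and let $\mathcal B\supseteq\Pol(G_q)$ be a subalgebra of $C(G_q)$ that is closed under inverses. Then $S$ does not extend to an anti-homomorphism $\mathcal B\to\mathcal B$.
\end{proposition}
\begin{proof}
Otherwise $S^2$ extends to a unital endomorphism of $\mathcal B$, and such a map cannot increase the spectral radius. Let $z=u^\rho_{v_{w_0\rho},v_\rho}$. Both $z$ and $z^*$ have spectral radius one, by \eqref{eq:corep} and Lemma~\ref{lem:soibelman}, \textit{iii.)}. But $S^2(z)=\kappa z$ and $S^2(z^*)=\kappa^{-1}z^*$ with $\kappa=q^{\pm4(\rho,\rho)}\neq1$.
\end{proof}

\begin{remark}\label{rem:factorial}
This explains why we do not use the weights of \cite{waldmann}. Suppose we use $c^nn!^R$ in Definition~\ref{def:smooth}, for a fixed $R\ge0$ and all $c>0$. By \eqref{eq:words} the choice between the $C^*$-norm and the projective norm then makes no difference. We obtain exactly the image in $C(G_q)$ of the completed tensor algebra $\hat{\mathrm T}_R(\operatorname{span}\mathcal G)$ of \cite{waldmann}. Again by \eqref{eq:words}, the norm of $S$ on $C(G_q)_n$ grows at most exponentially, so $S$ extends to this algebra. Hence it violates (R1) for $q<1$.
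\end{remark}

\section{The Composition Series and Cyclic Homology}
\label{sec:series}

In the first two subsections we assume $q<1$ and fix $w\in W$ of length $l$. Let $E_{kk'}$ be the matrix units of $H_w$. We denote by $\mathcal S_w$ the algebra of all series
\begin{equation}\label{eq:Sw}
\sum_{k,k'\in\N_0^l}\;\sum_{\nu\in P}c_{k,k',\nu}\;E_{kk'}\otimes t^\nu
\end{equation}
whose coefficients are rapid in $|k|+|k'|+|\nu|$. For $l=0$ this is $C^\infty(T)$. Otherwise it is isomorphic to $\mathcal K^\infty\ctensor C^\infty(T)$, where $\mathcal K^\infty$ is the Fr\'echet algebra of rapidly decreasing matrices.

\subsection{The Image of a Smooth Element}

Let $\mathsf s$ be the unilateral shift. We filter the Toeplitz algebra $\mathcal T=C^*(\mathsf s)$ by the spaces $\mathcal T_n$ spanned by the $\mathsf s^i\mathsf s^{*j}$ with $i+j\le n$. We filter $B=\mathcal T^{\otimes l}\otimes C(T)$ by
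\[
B_n=\mathcal T_n^{\otimes l}\otimes\operatorname{span}\{t^\nu\mid|\nu|\le n\}.
\]
By \eqref{eq:su2}, $\Pi_w$ takes values in $B$. It does not respect the filtrations, but the error is exponentially small.

\begin{lemma}\label{lem:toeplitz}
One has $\Pi_w(C^\infty(G_q))\subseteq B^\infty$.
\end{lemma}
\begin{proof}
The elements $b\in B$ for which $d_N(b)$ decays exponentially form a $^*$-subalgebra, because $d_{2N}(bb')\le d_N(b)\norm{b'}+2\norm b\,d_N(b')$. The projection onto $e_k$ lies in $\mathcal T_{2k+2}$. By \eqref{eq:su2}, this subalgebra therefore contains $\mathsf a$ and $\mathsf c$ in each tensor factor, and hence all of $\Pi_w(\mathcal G)$. So there are $C>0$, $\vartheta<1$ and $g^{(N)}\in B_N$ with $\norm{\Pi_w(g)-g^{(N)}}\le C\vartheta^N$ for all $g\in\mathcal G$. For a word of length $n$ this gives
\[
\norm{\Pi_w(g_1\cdots g_n)-g_1^{(N)}\cdots g_n^{(N)}}\le nC\vartheta^N(1+C)^n,
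\]
and the second product lies in $B_{nN}$. Take $N=Kn$, with $K$ so large that the right-hand side is at most $(\mathrm eC_0)^{-n}$ for all $n\ge1$. Then \eqref{eq:words} yields $d_{Kn^2}(\Pi_w(a))\le\mathrm e^{-n}\norm a$ for $a\in C(G_q)_n$. For arbitrary $a$ we pass to a best approximation and get
\[
d_{Kn^2}(\Pi_w(a))\le d_n(a)+2\mathrm e^{-n}\norm a.
\]
Now Lemma~\ref{lem:basic}, \textit{ii.)}, applies.
\end{proof}

\begin{proposition}\label{prop:into}
The homomorphism $\Pi_w$ maps $C^\infty(G_q)\cap J_{l-1}$ continuously into $\mathcal S_w$.
\end{proposition}
\begin{proof}
Let $\theta\colon\mathcal T\to\mathcal T$ subtract from an operator the Toeplitz operator with the same symbol. This is a difference of two unital completely positive maps. Hence $\Theta=\theta^{\otimes l}\otimes\id$ is bounded on $B$, and it is the identity on $C(T,\mathcal K(H_w))$. The matrix of $\theta(\mathsf s^i\mathsf s^{*j})$ is supported in indices below $i+j$. So the coefficient of $E_{kk'}\otimes t^\nu$ in an element of $\Theta(B_n)$ vanishes unless $|\nu|$ and all entries of $k$ and $k'$ are at most $n$.

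Let $a\in C^\infty(G_q)\cap J_{l-1}$. By Lemma~\ref{lem:toeplitz}, $\Pi_w(a)=\sum_nb_n$ with $b_n\in B_n$ and $\norm{b_n}$ rapid. By Theorem~\ref{thm:NT}, $\Pi_w(a)$ lies in $C(T,\mathcal K(H_w))$, so it equals $\sum_n\Theta(b_n)$. Its coefficients are therefore rapid. Continuity follows from the closed graph theorem.
\end{proof}

\subsection{Lifting the Matrix Units}

We now have to reach every basis vector of $H_w$ from the vacuum, using elements of controlled degree and norm. Choose an orthonormal weight basis $\xi_1,\dots,\xi_d$ of $V_\rho$ with $\xi_1=v_{w\rho}$, and put
\[
x_i=u^\rho_{\xi_i,v_\rho}\in C(G_q)_{|\rho|}
\quad\text{and}\quad
X_i=\pi_w(x_i).
\]
Then $\sum_ix_i^*x_i=1$ by \eqref{eq:corep}. Let $H^n\subseteq H_w$ be spanned by the $e_k$ whose degree has height $n$, where the height of a sum of simple roots is the number of summands. Each $H^n$ is finite-dimensional, and $H^0=\C\Omega$. For $\lambda=\rho$ all $m_j$ in Lemma~\ref{lem:soibelman} are at least $1$. After adjusting the phase of $\xi_1$, that lemma gives:
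\begin{compactenum}[(a)]
\item $X_1$ is diagonal, $X_1\Omega=\Omega$, and $\norm{X_1\eta}\le q\norm\eta$ for $\eta\perp\Omega$.
\item For $i>1$, the operator $X_i$ is zero or lowers the height by a fixed positive integer.
\item $\Pi_v(x_1)=0$ for all $v\ne w$ with $\ell(v)\le l$.
\end{compactenum}
For (c), note that all points $x\rho$ lie on one sphere. Thus $w\rho$ lies in the convex hull of $\{x\rho\mid x\le v\}$ only if $w\le v$.

For $\mathbf i\in\{1,\dots,d\}^N$ we write $x_{\mathbf i}=x_{i_1}\cdots x_{i_N}$ and $X_{\mathbf i}=\pi_w(x_{\mathbf i})$. The following estimate is the core of the argument. It says that the channel defined by the $X_i$ empties the levels up to $n$ in $O(n)$ steps.

\begin{lemma}\label{lem:relax}
Let $P_\Omega$ be the projection onto $\C\Omega$, and put $R_N=\sum_{\mathbf i}X_{\mathbf i}^*P_\Omega X_{\mathbf i}$, summed over all words of length $N$. Then $R_N$ preserves each $H^n$, and on $H^n$ one has
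\begin{equation}\label{eq:relax}
0\le1-R_N\le2^n\Big(\frac{1+q^2}2\Big)^N.
\end{equation}
\end{lemma}
\begin{proof}
Put $\Psi(Y)=\sum_iX_i^*YX_i$. This map is positive and unital, and $R_N=\Psi^N(P_\Omega)$. Since the $X_i$ are homogeneous, $\Psi$ acts on the possibly unbounded operators that preserve each $H^n$. Let $L$ be $0$ on $H^0$ and $2^n$ on $H^n$ for $n\ge1$. For $\eta\in H^n$ with $n\ge1$, properties (a) and (b) give
\begin{align*}
\SP{\eta,\Psi(L)\eta}
&\le2^n\norm{X_1\eta}^2+2^{n-1}\sum_{i>1}\norm{X_i\eta}^2\\
&=2^{n-1}\big(\norm\eta^2+\norm{X_1\eta}^2\big)
\le\frac{1+q^2}2\,\SP{\eta,L\eta}.
\end{align*}
On $H^0$ both sides vanish. Thus $\Psi(L)\le\frac{1+q^2}2L$. Since $0\le1-P_\Omega\le L$, applying $\Psi^N$ gives \eqref{eq:relax}.
\end{proof}

Fix $K\in\N$ with $\big(\frac{1+q^2}2\big)^K\le\frac12$.

\begin{lemma}\label{lem:vectors}
Let $\eta\in H^0\oplus\cdots\oplus H^n$ be a unit vector and let $N=K(n+1)$. Then there is $y\in C(G_q)_{N|\rho|}$ with
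\[
\norm y\le\sqrt2,\qquad
\pi_w(y)\Omega=\eta,\qquad
\Pi_w(y)=\pi_w(y)\otimes t^{-N\rho}.
\]
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:relax}, $R_N\ge\frac12$ on $H^0\oplus\cdots\oplus H^n$. Let $\eta'$ be the vector in this space with $R_N\eta'=\eta$, and put
\[
y=\sum_{\mathbf i}c_{\mathbf i}\,x_{\mathbf i}^*
\quad\text{with}\quad
c_{\mathbf i}=\SP{X_{\mathbf i}^*\Omega,\eta'}.
\]
Then $\pi_w(y)\Omega=R_N\eta'=\eta$. Since $\sum_{\mathbf i}x_{\mathbf i}^*x_{\mathbf i}=1$, the row formed by the $x_{\mathbf i}^*$ has norm one. Hence
\[
\norm y^2\le\sum_{\mathbf i}|c_{\mathbf i}|^2=\SP{\eta',R_N\eta'}\le2.
\]
The last formula follows from \eqref{eq:torus}.
\end{proof}

\begin{proposition}\label{prop:section}
There is a continuous linear map $\sigma_w\colon\mathcal S_w\to C^\infty(G_q)$ such that $\Pi_w\circ\sigma_w=\id$, and $\Pi_v\circ\sigma_w=0$ for all $v\ne w$ with $\ell(v)\le l$.
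\end{proposition}
\begin{proof}
Choose $f\in C^\infty([0,1])$ with $f=0$ on $[0,q^2]$ and $f(1)=1$. By Proposition~\ref{prop:calculus}, $b=f(x_1^*x_1)$ lies in $C^\infty(G_q)$. By (a) and (c), $\Pi_w(b)=P_\Omega\otimes1$, and $\Pi_v(b)=0$ for the $v$ in question.

For dominant $\lambda$ let $z_\lambda$ be the coefficient in Lemma~\ref{lem:soibelman}, \textit{iii.)}, with the phase removed. It is a contraction in $C(G_q)_{|\lambda|}$, and $\Pi_w(z_\lambda)$ is a diagonal operator fixing $\Omega$, tensored with $t^\lambda$.

Given $k,k'$ and $\nu$, write $\nu=\lambda-\mu$ with $\lambda,\mu$ dominant and $|\lambda|,|\mu|\le|\nu|$. Let $n$ be the larger of the heights of $e_k$ and $e_{k'}$, so that $n=O(|k|+|k'|)$. Apply Lemma~\ref{lem:vectors} with this same $n$ to $e_k$ and to $e_{k'}$, obtaining $y$ and $y'$. Put
\begin{equation}\label{eq:lift}
\sigma_w(E_{kk'}\otimes t^\nu)=y\,z_\lambda\,z_\mu^*\,b\,y'^{\,*}.
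\end{equation}
Under $\Pi_w$ the factors $t^{-N\rho}$ and $t^{N\rho}$ cancel, and the image is $E_{kk'}\otimes t^\nu$. Under the other $\Pi_v$ the image is zero because of the factor $b$. By submultiplicativity,
\[
\p_r\big(\sigma_w(E_{kk'}\otimes t^\nu)\big)\le2\,\big(1+K(n+1)|\rho|\big)^{2r}(1+|\nu|)^{2r}\,\p_r(b).
\]
This is polynomially bounded in $|k|+|k'|+|\nu|$. Hence \eqref{eq:lift} extends continuously to all series \eqref{eq:Sw}.
\end{proof}

Put $\mathcal J_m=C^\infty(G_q)\cap J_m$. These are closed ideals, with $\mathcal J_{-1}=C^\infty(G_q)$ and $\mathcal J_{\ell(w_0)}=0$. We arrive at the second main result.

\begin{theorem}\label{thm:series}
Let $0<q<1$ and $0\le m\le\ell(w_0)$. The maps $\Pi_w$ give an exact sequence of Fr\'echet algebras
\begin{equation}\label{eq:series}
0\longrightarrow\mathcal J_m\longrightarrow\mathcal J_{m-1}\longrightarrow\bigoplus_{\ell(w)=m}\mathcal S_w\longrightarrow0,
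\end{equation}
which has a continuous linear section.
\end{theorem}
\begin{proof}
The map is well defined and continuous by Proposition~\ref{prop:into}, and its kernel is $\mathcal J_m$ by definition. By Proposition~\ref{prop:section}, the sum of the $\sigma_w$ takes values in $\mathcal J_{m-1}$ and is a section.
\end{proof}

\subsection{Periodic Cyclic Homology}

For Fr\'echet algebras with submultiplicative seminorms we use the $K$-theory of Phillips \cite{phillips}, which agrees with $kk_*(\C,\cdot)$ of Cuntz \cite{cuntz}. Periodic cyclic homology $\HP_*$ is formed with completed projective tensor products. We need the following known facts.
\begin{compactenum}[(H1)]
\item Both theories have six-term exact sequences for extensions with a continuous linear section, and both are invariant under tensoring with $\mathcal K^\infty$. The Chern character $\mathrm{ch}\colon K_*\to\HP_*$ is natural and commutes with the connecting maps up to non-zero constants \cite{cuntz,cuntzexc}.
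\item For a compact manifold $M$, the Chern character is an isomorphism
\[
K_i(C^\infty(M))\otimes\C\cong\HP_i(C^\infty(M))\cong\bigoplus_jH^{i+2j}_{\mathrm{dR}}(M,\C),
\]
see \cite{connes85}.
\item If such a Fr\'echet algebra is continuously and densely included in a $C^*$-algebra and is closed under its holomorphic functional calculus, then the inclusion induces an isomorphism in $K$-theory \cite{phillips}.
\end{compactenum}

\begin{theorem}\label{thm:HP}
Let $0<q\le1$. For $i=0,1$ the Chern character gives isomorphisms
\begin{equation}
\HP_i(C^\infty(G_q))\cong K_i(C(G_q))\otimes\C\cong\bigoplus_jH^{i+2j}_{\mathrm{dR}}(G,\C).
\end{equation}
In particular, $C^\infty(SU_q(n))$ has the properties (R1), (R2) and (R3) for all $n\ge2$.
\end{theorem}
\begin{proof}
For $q=1$ this is (H2) together with Theorem~\ref{thm:smooth}. Let $q<1$, and call an algebra \emph{good} if $\mathrm{ch}\colon K_*\otimes\C\to\HP_*$ is an isomorphism for it. Every $\mathcal S_w$ is good by (H1) and (H2). By (H1) and the five lemma applied to \eqref{eq:series}, $\mathcal J_{m-1}$ is good whenever $\mathcal J_m$ is. Starting from $\mathcal J_{\ell(w_0)}=0$, we conclude that $C^\infty(G_q)$ is good. Its $K$-theory is that of $C(G_q)$ by (H3) and Theorem~\ref{thm:smooth}. By Theorem~\ref{thm:NT}, \textit{ii.)}, this is the $K$-theory of $G$.
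\end{proof}

\section{An Example: Quantum Homogeneous Spaces}
\label{sec:example}

The same construction applies to the quotients of $G_q$ studied in \cite{nt}. They include all quantum flag manifolds and the odd quantum spheres.

Let $I$ be a subset of the simple roots, let $P_I$ be the lattice spanned by the $\varpi_i$ with $\alpha_i\notin I$, and let $\Lambda\subseteq P_I$ be a subgroup. Let $K\subseteq G$ be generated by the annihilator $T_\Lambda\subseteq T$ of $\Lambda$ and by the copies of $SU(2)$ belonging to $I$. For $\nu\in P_I$ let $\Pol_\nu$ be spanned by the $u^\lambda_{\xi,\eta}$ for which $\eta$ has weight $\nu$ and is annihilated by $E_i$ and $F_i$ for all $\alpha_i\in I$. Then $\Pol_\nu\Pol_{\nu'}\subseteq\Pol_{\nu+\nu'}$ and $\Pol_\nu^*=\Pol_{-\nu}$. The algebra $C(G_q/K_q)$ is the closure of $\bigoplus_{\nu\in\Lambda}\Pol_\nu$.

Neshveyev and Tuset \cite{nt} prove Theorem~\ref{thm:NT} in this generality. The group $W$ is replaced by the set $W^I$ of minimal coset representatives, that is, those $w$ which keep the roots in $I$ positive. The torus $T$ is replaced by $T/T_\Lambda$, and $C(G)$ by $C(G/K)$.

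We give $C(G_q/K_q)$ the filtration induced from $C(G_q)$ and put $C^\infty(G_q/K_q)=C(G_q/K_q)^\infty$. Averaging over $K_q$ is a contractive projection onto $C(G_q/K_q)$ that preserves the filtration. By Lemma~\ref{lem:basic}, \textit{iii.)}, we therefore have $C^\infty(G_q/K_q)=C^\infty(G_q)\cap C(G_q/K_q)$, with the induced topology.

\begin{theorem}\label{thm:homogeneous}
Let $0<q<1$.
\begin{parts}
\item $C^\infty(G_q/K_q)$ is a nuclear Fr\'echet $^*$-algebra. It is dense in $C(G_q/K_q)$ and closed under the holomorphic functional calculus.
\item The coaction maps it continuously into $C^\infty(G_q)\ctensor C^\infty(G_q/K_q)$.
\item One has $\HP_i(C^\infty(G_q/K_q))\cong\bigoplus_jH^{i+2j}_{\mathrm{dR}}(G/K,\C)$ for $i=0,1$.
\end{parts}
\end{theorem}
\begin{proof}
The first two parts follow as in Theorem~\ref{thm:smooth}. For the third it suffices to prove Theorem~\ref{thm:series} with $w\in W^I$ and with $\nu$ in \eqref{eq:Sw} restricted to $\Lambda$. The proof of Proposition~\ref{prop:into} is unchanged, since only characters in $\Lambda$ occur in $\Pi_w(C(G_q/K_q))$.

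For the lifts we replace $\rho$ by $\rho_I=\sum_{\alpha_i\notin I}\varpi_i$ and check (a), (b) and (c). The positive root $s_{i_l}\cdots s_{i_{j+1}}\alpha_{i_j}$ is sent by $w$ to $-\beta_j$. Since $w\in W^I$, it does not lie in the span of $I$. Hence $m_j\ge1$ for $\lambda=\rho_I$, which gives (a). Property (b) holds for every dominant weight. If $\Pi_v(x_1)\ne0$, then $w\rho_I=x\rho_I$ for some $x\le v$. Minimality of $w$ in its coset gives $\ell(w)\le\ell(x)\le\ell(v)$, with equality throughout only for $w=x=v$. This is (c).

So Lemmas~\ref{lem:relax} and~\ref{lem:vectors} hold with $\rho_I$. For $\nu\in\Lambda$ we take $\lambda$ and $\mu$ in \eqref{eq:lift} to be the positive and negative parts of $\nu$, which lie in $P_I$. Then $y,y'\in\Pol_{-N\rho_I}$ and $z_\lambda z_\mu^*\in\Pol_\nu$, while $b$ lies in the closure of $\Pol_0$. Thus the lift belongs to $C^\infty(G_q/K_q)$, and the proof of Theorem~\ref{thm:HP} applies.
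\end{proof}

\end{document}
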